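# A dominated convergence proof of the $c_0$ and weak compactness criteria on subspaces of Morse–Transue spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lefèvre, Li, Queffélec and Rodríguez-Piazza characterized by an inequality the operators on a subspace of a Morse–Transue space that fix no copy of $c_0$, and deduced two criteria of weak compactness. We give a short proof of all three results. Their main construction is replaced by one application of the dominated convergence theorem, and the theory of $M$-ideals is not needed. The $c_0$ criterion is obtained on an arbitrary measure space, without strict convexity or superlinearity of the Orlicz function.

## 1. Introduction

### Notation

Let $(\Omega,\mu)$ be a measure space. Let $\Psi:[0,\infty)\to[0,\infty)$ be a convex function that vanishes exactly at $0$; it is then continuous and strictly increasing. For a real or complex measurable function $f$, put

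$$\rho(f)=\int_\Omega\Psi(|f|)\,d\mu,\qquad \|f\|_\Psi=\inf\{c>0:\rho(f/c)\le1\}.$$

The Orlicz space $L^\Psi$ consists of the $f$ with $\|f\|_\Psi<\infty$. The Morse–Transue space is its closed sublattice

$$M^\Psi=\{f:\rho(\lambda f)<\infty\text{ for every }\lambda>0\}.$$

When $\mu$ is a probability, $M^\Psi$ is the closure of $L^\infty$ in $L^\Psi$. Recall that $\|f\|_\Psi\le1$ if and only if $\rho(f)\le 1$, and that in this case $\rho(f)\le\|f\|_\Psi$.

Let $\Phi(t)=\sup_{s\ge0}(st-\Psi(s))$ be the complementary function. We write:

- $\Psi\in\nabla_2$ if $\Phi$ is finite and $\Phi(2t)\le K\Phi(t)$ for some $K$ and all large $t$;
- $\Psi\in\Delta^0$ if $\Psi(\beta t)/\Psi(t)\to\infty$ as $t\to\infty$, for some $\beta>1$.

An operator *fixes a copy of $c_0$* if its restriction to some subspace isomorphic to $c_0$ is an isomorphism onto its image.

### The theorem

**Theorem.** *Let $X$ be a closed subspace of $M^\Psi$, and let $T:X\to Y$ be a bounded operator into a Banach space.*

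**(A)** *The following are equivalent.*

- (i) *$T$ fixes no copy of $c_0$.*
- (ii) *If $f_n\in X$ and $\rho(f_n)\to0$, then $\|Tf_n\|\to0$.*
- (iii) *For every $\varepsilon>0$ there is $C_\varepsilon>0$ such that, for all $f\in X\setminus\{0\}$,*
$$\|Tf\|\le\Big[C_\varepsilon\int_\Omega\Psi\Big(\varepsilon\frac{|f|}{\|f\|_\Psi}\Big)\,d\mu+\varepsilon\Big]\,\|f\|_\Psi .$$

**(B)** *If $\mu$ is a probability and $\Psi\in\nabla_2$, these conditions are equivalent to:*

- (iv) *$T$ is weakly compact.*

**(C)** *If $\mu$ is a probability and $\Psi\in\Delta^0$, then for each $1\le p<\infty$, conditions* (i)–(iv) *are equivalent to:*

- $(W_p)$ *For every $\varepsilon>0$ there is $C_\varepsilon>0$ such that $\|Tf\|\le C_\varepsilon\|f\|_p+\varepsilon\|f\|_\Psi$ for all $f\in X$.*

### Previous proofs

The equivalence (i)⇔(iii), part (B) and part (C) are Theorem 1, Corollary 2 and Theorem 4 of Lefèvre, Li, Queffélec and Rodríguez-Piazza [6], in the numbering of the arXiv version. There $\mu$ is a probability that is not purely atomic, and $\Psi$ is strictly convex and superlinear.

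The difficult step in [6] is Lemma 7, which extracts a $c_0$-sequence. Its proof approximates the given functions by bounded ones and cuts off their small values. It builds four sequences by a simultaneous induction subject to five conditions. It then partitions the space using the Borel–Cantelli lemma and estimates the modular on each piece. Finally it applies the Bessaga–Pełczyński theorem to the modified functions and returns to $X$ by a perturbation argument. I know of no other proof of (A). Perfekt's later analogue of (C) for $o$–$O$ type spaces [10] also proceeds by cutting off, partitioning and perturbing.

Part (B) is obtained in [6] from two further theorems: $M^\Psi$ is an $M$-ideal in its bidual (Werner [12]), and subspaces of such spaces have Pełczyński's property (V) (Godefroy–Saab [5]). Another proof of the latter, using the fourth dual and local reflexivity, is in [7]. In the special case $X=M^\Psi$, Remark 4 of [6] derives the necessity of $(W_2)$ from a theorem of Alexopoulos [2]. That argument multiplies by indicator functions, so it does not apply to general subspaces.

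### What is new

The contribution is the proof.

1. The whole construction of [6, Lemma 7] is replaced by Lemma 1 below. We add the functions $|h_n|$ themselves, one at a time, and maintain a single inequality: the modular of the sum is less than $1$. The functions are never modified, so no approximation, partition or perturbation is required.
2. Part (B) is deduced directly from (ii) by Mazur's theorem. This removes $M$-ideals, the description of $(L^\Psi)^*$, and the Godefroy–Saab theorem.
3. Part (A) holds for every measure and every $\Psi$ as above, at no extra cost.

Several ideas have earlier sources. The limit (1) below is an elementary relative of the Brezis–Lieb lemma [4]. Continuity with respect to the modular, as in (ii), is a classical notion; see for instance [9]. The use of Khintchine's inequality for the easier direction of (A) comes from [6], as does the pointwise estimate (5). The approximation in Section 3 follows the classical proof that subspaces of order continuous lattices have Pełczyński's property (u) [8, §1.c].

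### Standard facts used

Part (A) uses two textbook facts. Both also underlie the proof in [6].

**Khintchine's inequality.** For scalars $z_1,\dots,z_N$,
$$\Big(\sum|z_n|^2\Big)^{1/2}\le2\,\mathbb E\Big|\sum\pm z_n\Big|,$$
where $\mathbb E$ is the average over all choices of signs.

**The selection principle** ([3]; see [1, §1.5]). A weakly null sequence $(y_n)$ in a Banach space with $\inf\|y_n\|>0$ has a basic subsequence $(y_{n_k})$. In particular, there is $c>0$ such that $\|\sum a_ky_{n_k}\|\ge c\max|a_k|$ for all finitely supported $(a_k)$.

For weak compactness we also use the usual duality of Orlicz spaces.

**Duality** ([11, Chapter IV]). If $\mu$ is a probability and $\Psi\in\nabla_2$, then $(M^\Psi)^*=L^\Phi$ and $(L^\Phi)^*=L^\Psi$, with equivalent norms, under the pairing $\int f\varphi\,d\mu$.

## 2. Proof of (A)

**Lemma 1.** *Let $h_n\in M^\Psi$ satisfy $\sum_n\rho(2h_n)<\infty$. Then there are $n_1<n_2<\cdots$ such that*
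$$\rho\big(|h_{n_1}|+\dots+|h_{n_k}|\big)<1\quad\text{for every }k.$$

*Proof.* The function $G=\sum_n\Psi(2|h_n|)$ is integrable, so $h_n\to0$ almost everywhere. If $0\le u\in M^\Psi$, then
$$\Psi(u+|h_n|)\le\Psi\big(2\max(u,|h_n|)\big)\le\Psi(2u)+G\in L^1 .$$
By dominated convergence,
$$\rho(u+|h_n|)\longrightarrow\rho(u).\tag{1}$$
So if $\rho(u)<1$, then $\rho(u+|h_n|)<1$ for all large $n$. Start with $u=0$ and iterate. ∎

**(i)⇒(ii).** Suppose that (ii) fails. Passing to a subsequence and dividing by $2$, we obtain $h_n\in X$ with $\sum\rho(2h_n)<\infty$ and $\inf\|Th_n\|>0$. Replace $(h_n)$ by the subsequence given by Lemma 1. Then, for finitely supported scalars $(a_k)$,
$$\Big\|\sum a_kh_k\Big\|_\Psi\le\max|a_k|.\tag{2}$$
Hence $\sum_k|y^*(Th_k)|\le\|T\|\,\|y^*\|$ for every $y^*\in Y^*$, so $(Th_k)$ is weakly null. By the selection principle and (2), a further subsequence satisfies
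$$c\max|a_k|\le\Big\|T\sum a_kh_k\Big\|\le\|T\|\,\Big\|\sum a_kh_k\Big\|_\Psi\le\|T\|\max|a_k|$$
for some $c>0$. Thus its closed span is isomorphic to $c_0$, and $T$ is an isomorphism on that span. ∎

**Lemma 2.** *If $\|\sum_{n=1}^N\pm f_n\|_\Psi\le\frac12$ for all choices of signs, then $\sum_{n=1}^N\rho(f_n)^2\le1$.*

*Proof.* Put $S=(\sum|f_n|^2)^{1/2}$. Khintchine's inequality gives $S\le2\,\mathbb E|\sum\pm f_n|$ pointwise. So $\|S\|_\Psi\le1$, that is, $\rho(S)\le1$. Write $|f_n|=\theta_nS$ with $\theta_n\ge0$ and $\sum\theta_n^2\le1$. By convexity and the Cauchy–Schwarz inequality,
$$\sum_n\rho(f_n)^2\le\sum_n\Big(\int\theta_n\Psi(S)\,d\mu\Big)^2\le\rho(S)\sum_n\int\theta_n^2\,\Psi(S)\,d\mu\le\rho(S)^2\le1.\qquad∎$$

**(ii)⇒(i).** Suppose that $T$ fixes a copy of $c_0$. A small multiple $(f_n)$ of the unit vector basis of that copy satisfies the hypothesis of Lemma 2 for every $N$, and $\inf\|Tf_n\|>0$. By the lemma $\rho(f_n)\to0$, so (ii) fails. ∎

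It remains to see that (iii) is a restatement of (ii).

**(ii)⇒(iii).** Given $\varepsilon>0$, choose $\delta>0$ such that $\|Tg\|\le\varepsilon^2$ whenever $g\in X$ and $\rho(g)<\delta$. By homogeneity we may assume $\|f\|_\Psi=1$. If $\rho(\varepsilon f)<\delta$, then $\|Tf\|\le\varepsilon$. Otherwise $\|Tf\|\le\|T\|\le\delta^{-1}\|T\|\,\rho(\varepsilon f)$. So any $C_\varepsilon>\|T\|/\delta$ works. ∎

**(iii)⇒(ii).** Let $\varepsilon>0$, and let $f\in X$ satisfy $\rho(f)\le1$. If $\|f\|_\Psi\le\varepsilon$, then $\|Tf\|\le\varepsilon\|T\|$. Otherwise $\varepsilon<\|f\|_\Psi\le1$, and (iii) gives $\|Tf\|\le C_\varepsilon\rho(f)+\varepsilon$. Therefore $\rho(f_n)\to0$ implies $\limsup\|Tf_n\|\le\varepsilon(1+\|T\|)$ for every $\varepsilon>0$. ∎

This completes the proof of (A).

## 3. Proof of (B)

The implication (iv)⇒(i) holds for every operator, because $c_0$ is not reflexive.

Assume (ii). Let $X^\perp\subset L^\Phi$ be the annihilator of $X$. By duality,
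$$X^{**}=\Big\{f\in L^\Psi:\int f\varphi\,d\mu=0\text{ for all }\varphi\in X^\perp\Big\}.$$
To prove that $T$ is weakly compact, it suffices to show that $T^{**}f\in Y$ for each such $f$. After scaling, we may assume $\rho(3f)<\infty$.

The bounded functions $f_k=f\mathbf 1_{\{|f|\le k\}}$ belong to $M^\Psi$. By dominated convergence, $\int f_k\varphi\,d\mu\to0$ for every $\varphi\in X^\perp$. This says that $(f_k+X)$ is weakly null in $M^\Psi/X$. By Mazur's theorem there are
$$v_k\in\operatorname{conv}\{f_j:j\ge k\}\quad\text{and}\quad g_k\in X\quad\text{with}\quad\|g_k-v_k\|_\Psi\to0 .$$

Put $r_k=|f|\mathbf 1_{\{|f|>k\}}$. Each $v_k$ is $f$ times a $[0,1]$-valued function that equals $1$ on $\{|f|\le k\}$. Hence
$$|f-v_k|\le r_k,\qquad |v_l-v_k|\le r_k\quad(l\ge k).$$
The first inequality shows that $v_k$, and hence $g_k$, tends weak* to $f$. The second, with convexity, gives
$$3\rho(g_k-g_l)\le\rho\big(3(g_k-v_k)\big)+\rho(3r_k)+\rho\big(3(v_l-g_l)\big)\longrightarrow0\qquad(l\ge k\to\infty).$$
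By (ii), $(Tg_k)$ is a Cauchy sequence in $Y$. Since $T^{**}$ is weak*-to-weak* continuous, the limit of this sequence is $T^{**}f$. Thus $T^{**}f\in Y$. ∎

## 4. Proof of (C)

Let $\beta>1$ be as in the definition of $\Delta^0$. We first record two known consequences of that condition.

For each $p\ge1$ we have $\Psi(\beta t)\ge\beta^p\Psi(t)$ for large $t$. By iteration, $t^p/\Psi(t)$ is bounded for large $t$, and hence on $[\eta,\infty)$ for every $\eta>0$. So there are constants $K_{p,\eta}$ with
$$t^p\le\eta^p+K_{p,\eta}\Psi(t)\qquad(t\ge0).\tag{3}$$
The case $p=2$ shows that $\Phi$ is finite. Also, there is a constant $A$ such that $\Psi(\beta s)\ge2\beta\Psi(s)-A$ for all $s\ge0$. Therefore
$$\Phi(2t)=\sup_{s\ge0}\big(2\beta st-\Psi(\beta s)\big)\le2\beta\,\Phi(t)+A.\tag{4}$$
Since $\Phi(t)\to\infty$, we get $\Psi\in\nabla_2$. By (A) and (B), it remains to prove that (ii) is equivalent to $(W_p)$.

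**(ii)⇒$(W_p)$.** Since $\|f\|_1\le\|f\|_p$, it is enough to treat $p=1$. If $(W_1)$ fails, there are $\varepsilon>0$ and $f_n\in X$ with
$$\|f_n\|_\Psi=1,\qquad\|Tf_n\|>n\|f_n\|_1+\varepsilon.$$
In particular $\|f_n\|_1\to0$. For each $\delta>0$ there is $L_\delta$ such that
$$\Psi(t/\beta)\le\delta\,\Psi(t)+L_\delta\,t\qquad(t\ge0);\tag{5}$$
use $\Delta^0$ for large $t$, and convexity on the remaining bounded interval. Hence $\rho(f_n/\beta)\le\delta+L_\delta\|f_n\|_1$, and so $\rho(f_n/\beta)\to0$. By (ii), $\|Tf_n\|\to0$, a contradiction.

**$(W_p)$⇒(ii).** Let $f_n\in X$ with $\rho(f_n)\to0$. Then $\|f_n\|_\Psi\le1$ for large $n$, and $\|f_n\|_p\to0$ by (3). So $(W_p)$ gives $\limsup\|Tf_n\|\le\varepsilon$ for every $\varepsilon>0$. ∎
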